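\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\FF{\mathbb F}
\newcommand\sym{\mathfrak S}
\newcommand\LL{\mathcal L}
\newcommand\CC{\mathcal C}
\newcommand\A{\mathcal A}
\newcommand\one{\mathbf 1}

\begin{document}

\title{Prime powers are necessary for affine Tverberg graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tverberg's theorem holds for every number $r$ of parts, while its topological version needs $r$ to be a prime power.
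It is therefore natural to expect that the graph constraints which can be imposed on Tverberg partitions for prime powers can be imposed for every $r$ once the map is affine.
We show that this fails for every $r$ which is not a prime power, already for forests.
If $s+t=r-1$, then disjoint unions of complete bipartite graphs $K_{s,t}$ are Tverberg graphs for affine maps in all dimensions if and only if $r$ is a prime power.
For all other $r$ the number of additional vertices they require grows linearly with the dimension.
In particular, Hell's theorem on stars and the optimal coloured Tverberg theorem have no affine extension to any such $r$, and for odd $r$ there are counterexamples of maximum degree less than $\frac r2$.
The main tool is a linearisation theorem, valid for every $r\geq3$: after copies of $K_{s,t}$ are added to the graph, any equivariant test map without zeros, and so any continuous counterexample, can be replaced by a configuration of points.
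\end{abstract}

\maketitle

\section{Introduction and statement of the main results}
\label{sec : intro}

Let $r\geq2$ and $d\geq1$ be integers, and let $N:=(d+1)(r-1)$.
In 1966 Tverberg~\cite{Tverberg} proved that for every affine map $a\colon\Delta_N\longrightarrow\R^d$ the simplex $\Delta_N$ has pairwise disjoint faces $F_1,\dots,F_r$ such that $a(F_1)\cap\dots\cap a(F_r)\neq\emptyset$.
Such faces form a {\em Tverberg partition} of $a$.

\medskip
For continuous maps the answer depends on the arithmetic of $r$.
The theorem remains true for primes~\cite{BSS} and for prime powers~\cite{Ozaydin,Volovikov}.
For all other $r$, \"Ozaydin~\cite{Ozaydin} showed that the equivariant obstruction behind these proofs vanishes.
The work of Mabillard and Wagner~\cite{MW} later led to actual counterexamples~\cite{Frick,BFZ19}.
Thus, for Tverberg's theorem itself, convexity compensates completely for the missing obstruction.
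This paper asks whether it still does so when the partition has to satisfy constraints.

\medskip
We consider the constraints introduced by Hell~\cite{Hell}, in the terminology of~\cite{Engstrom,BBgraphs}.
A Tverberg partition {\em respects} a graph $H$ on the vertex set of the simplex if none of its faces contains both ends of an edge of $H$.

\begin{definition}
Let $n\geq N$.
A graph $H$ on the vertex set of $\Delta_n$ is a {\em Tverberg graph for affine maps} $\Delta_n\longrightarrow\R^d$ if each such map has a Tverberg partition into $r$ faces which respects $H$ and uses every vertex.
Tverberg graphs for continuous maps are defined in the same way.
\end{definition}

If $H$ has maximum degree at most $r-1$, the requirement that every vertex is used is immaterial.
Indeed, the unused vertices can be added one at a time, each to a face which contains none of its neighbours.

\medskip
The classical examples of Tverberg graphs come from equivariant topology.
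Vu\v{c}i\'c and \v{Z}ivaljevi\'c~\cite{VZ} treated matchings for odd primes.
For prime powers $r\geq3$, Hell~\cite[Thm.\,3]{Hell} obtained several families, among them all disjoint unions of stars $K_{1,\ell}$ with $\ell\leq r-2$.
Engstr\"om~\cite{Engstrom} added a local criterion, and conjectured that a bound on the maximum degree which is linear in $r$ suffices.
For primes, the optimal coloured Tverberg theorem of Blagojevi\'c, Matschke and Ziegler~\cite{BMZ} says that disjoint unions of complete graphs with at most $r-1$ vertices are Tverberg graphs.
Sober\'on~\cite{Soberon26} recently found that this last statement fails for $r=4$, even for affine maps.

\medskip
Several recent results remove the prime power assumption for affine maps.
Avvakumov and Karasev~\cite{AK} did so for Tverberg's theorem on polytopes and simplicial balls.
M.~Blagojevi\'c and P.~V.~M.~Blagojevi\'c did so for matchings~\cite{BBnumber}, and then for many further graphs~\cite{BBgraphs}.
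Let $b(r)$ be the largest prime power dividing $r$.
They show that all of Hell's examples, and Engstr\"om's criterion, remain valid for affine maps and every $r\geq3$, provided that $r$ is replaced by $b(r)$ in the bounds.
For example, stars with up to $b(r)-2$ leaves are allowed.
Larger stars are allowed at the price of additional vertices, whose number is proportional to the number of stars.
These results leave open whether the arithmetic of $r$ belongs to the affine problem or only to the method.

\medskip
Our first theorem shows that it belongs to the problem.
For integers $s,t\geq1$ let $H_n(s,t)$ be the graph on the vertex set of $\Delta_n$ which consists of $\lfloor\frac{n+1}{s+t}\rfloor$ disjoint copies of the complete bipartite graph $K_{s,t}$ and of isolated vertices.
If $s+t=r-1$, then $H_N(s,t)$ consists of $d+1$ copies of $K_{s,t}$ and one isolated vertex.

\begin{theorem}
\label{th : main}
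Let $r\geq3$, and let $s,t\geq1$ be integers with $s+t=r-1$.
The following statements are equivalent:
\begin{compactenum}[\rm\quad (A)]
\item $r$ is a prime power;
\item for every $d\geq1$ the graph $H_N(s,t)$ is a Tverberg graph for continuous maps $\Delta_N\longrightarrow\R^d$;
\item for every $d\geq1$ the graph $H_N(s,t)$ is a Tverberg graph for affine maps $\Delta_N\longrightarrow\R^d$.
\end{compactenum}
\end{theorem}

For $s=1$ the implication from (A) to (B) is Hell's theorem on stars, so the assumption of that theorem is necessary even for configurations of points.
For odd $r$ we may take $s=t=\frac{r-1}2$.
Thus, for instance, some graph of maximum degree $7$ is not a Tverberg graph for affine maps and $r=15$.

\medskip
The failure cannot be repaired by a bounded number of additional vertices.

\begin{theorem}
\label{th : additional}
Let $r\geq6$ be an integer which is not a prime power, let $q$ be the least prime power larger than $r$, and let $s,t\geq1$ with $s+t=r-1$.
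There is an integer $d_0\geq1$ such that the following holds for every $d\geq1$.
\begin{compactenum}[\rm\quad (A)]
\item If $N\leq n<N+\lfloor d/d_0\rfloor$, then some affine map $\Delta_n\longrightarrow\R^d$ has no Tverberg partition which respects $H_n(s,t)$.
\item If $n\geq N+(q-r)(d+1)$, then $H_n(s,t)$ is a Tverberg graph for continuous maps $\Delta_n\longrightarrow\R^d$.
\end{compactenum}
\end{theorem}

Hence, for forests of stars $K_{1,r-2}$, the number of additional vertices in the main theorem of~\cite{BBgraphs} has the right order of growth in $d$.
The maps in (A) can be taken in general position, because compact sets without a common point keep this property under small perturbations.
Since $K_{s,t}$ is a subgraph of $K_{r-1}$, we also obtain the following.

\begin{corollary}
\label{cor : coloured}
If $r$ is not a prime power, then for all sufficiently large $d$ there are $N+1$ points in $\R^d$, coloured with $d+1$ classes of size $r-1$ and one class of size one, which have no Tverberg partition into $r$ rainbow sets.
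\end{corollary}

These counterexamples are instances of a general principle which makes no arithmetic assumption on $r$.
For a graph $H$ on the vertex set of $\Delta_n$, let $X_H$ be the space of all $r$-tuples $(\xi_1,\dots,\xi_r)$ of points of $\Delta_n$ whose supports are pairwise disjoint independent sets of $H$.
This is the part of the deleted product which respects $H$.
Let $W_r:=\{x\in\R^r: x_1+\dots+x_r=0\}$.
The symmetric group $\sym_r$ acts on $X_H$ and on $W_r$ by permutations.
A continuous map $f\colon\Delta_n\longrightarrow\R^d$ has the equivariant {\em test map}
\[
X_H\longrightarrow W_r^{\oplus d},\qquad
(\xi_1,\dots,\xi_r)\longmapsto\Big(f(\xi_i)-\frac1r\sum_{j=1}^rf(\xi_j)\Big)_{1\leq i\leq r},
\]
which has a zero exactly when $f$ has a Tverberg partition respecting $H$.
An arbitrary equivariant map need not be of this form, and it is much further still from coming from an affine map.
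The next theorem closes both gaps at once.

\begin{theorem}[Linearisation]
\label{th : linearisation}
Let $r\geq3$, $d\geq1$ and $s,t\geq1$ be integers with $s+t=r-1$, and let $H$ be a graph on the vertex set of $\Delta_n$.
Assume that there is a continuous $\sym_r$-equivariant map
\[
F\colon X_H\longrightarrow W_r^{\oplus d}-\{0\}.
\]
Then for every sufficiently large $m$ there is an affine map $\Delta_{n+m(r-1)}\longrightarrow\R^{d+m}$ with no Tverberg partition respecting the disjoint union of $H$ and $m$ copies of $K_{s,t}$.
\end{theorem}

Every new dimension comes with exactly $r-1$ new vertices, so the difference $n-N$ does not change.
Consequently, as soon as the graph $K_{s,t}$ is admitted as a component, the affine and the continuous problem have the same answer.

\begin{corollary}
\label{cor : equivalence}
Let $r\geq3$, $e\geq0$ and $s,t\geq1$ be integers with $s+t=r-1$.
Let $\mathcal G$ be a class of graphs of maximum degree at most $r-1$ which is closed under disjoint union with $K_{s,t}$.
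Assume that, for every $d\geq1$, all graphs in $\mathcal G$ with $N+e+1$ vertices are Tverberg graphs for affine maps $\Delta_{N+e}\longrightarrow\R^d$.
Then the same is true for continuous maps.
\end{corollary}

The corollary applies, for example, to the forests of maximum degree at most $r-2$, and to the graphs of maximum degree at most $D$ whenever $\frac{r-1}2\leq D\leq r-1$.

\medskip
The positive half of Theorem~\ref{th : main} is the case $b(r)=r$ of our last result.
It combines the $G$-box criterion of~\cite{BBnumber} with a connectivity bound for complete bipartite graphs.

\begin{theorem}
\label{th : positive}
Let $r\geq3$, $d\geq1$ and $n\geq N$.
Let $H$ be a graph on the vertex set of $\Delta_n$ each of whose components is a single vertex or a complete bipartite graph with fewer than $b(r)$ vertices.
Then $H$ is a Tverberg graph for affine maps $\Delta_n\longrightarrow\R^d$.
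If $r$ is a prime power, then $H$ is a Tverberg graph for continuous maps.
\end{theorem}

We do not decide the range $b(r)\leq s+t\leq r-2$.
In particular, we do not decide whether, for some constant $0<c<\frac12$, maximum degree at most $cr$ suffices for affine maps and all $r$ and $d$.
The proof also gives no explicit value for $d_0$.

\medskip
The idea behind Theorem~\ref{th : linearisation} is that one copy of $K_{s,t}$ and one coordinate force a Tverberg partition to evaluate a fixed non-linear function of its own barycentric coordinates.
Compositions of this function approximate every equivariant map.
The ingredients have precedents.
Tverberg partitions are encoded by linear equations as in the proof of Sarkaria~\cite{Sarkaria}.
Extra coordinates are used to enforce conditions on the coefficients in~\cite{Soberon15} and in the constraint method~\cite{BFZ14}.
Recovering the positive part of a vector from a complementarity condition is standard in linear programming.
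The approximation step resembles the lattice proofs of universality for neural networks with the activation $x\mapsto x^+$.

\medskip
Section~\ref{sec : systems} translates the problem into systems of equations and shows which function $K_{s,t}$ evaluates.
Section~\ref{sec : approximation} proves the approximation theorem, and Section~\ref{sec : colourings} proves the connectivity bound.
The results stated above are deduced in Section~\ref{sec : proofs}.

\section{Systems of equations and complete bipartite graphs}
\label{sec : systems}

In this section and the next we fix $r\geq3$ and $s,t\geq1$ with $s+t=r-1$.
We write $e_1,\dots,e_r$ for the standard basis of $\R^r$ and $\one:=e_1+\dots+e_r$.
A vector is {\em constant} if it is a multiple of $\one$.
Positive parts $x^+$ and minima of vectors are taken coordinatewise.

\subsection{Systems}

Let $H$ be a graph on a finite set $Y$.
A {\em state} of $H$ is a family $z=(z_y:y\in Y)$ of vectors in $\R^r$ such that
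\begin{compactitem}[\quad --]
\item every $z_y$ is a non-negative multiple of one of $e_1,\dots,e_r$, and
\item $z_y$ and $z_{y'}$ have disjoint supports whenever $yy'$ is an edge of $H$.
\end{compactitem}
So a state is a partial proper colouring of $H$ with a positive weight on every coloured vertex.

\begin{definition}
A {\em system} with $k$ equations consists of a graph $H$ on a finite set $Y$ and vectors $v_y=(v_{y,1},\dots,v_{y,k})\in\R^k$, $y\in Y$.
A {\em solution} is a state $z$ of $H$ such that
\[
\sum_{y\in Y}v_{y,\ell}\,z_y\quad\text{is constant for every }1\leq\ell\leq k.
\]
The system is {\em rigid} if $z=0$ is its only solution.
Its {\em excess} is $|Y|-k(r-1)$.
\end{definition}

The vectors $v_y$ are not required to lie in an open half-space, and this freedom is essential below.
The next lemma shows that it costs nothing.

\begin{lemma}
\label{lem : points}
Let $H$ be the graph of a rigid system with $k$ equations and excess $e$, and let $n:=(k+1)(r-1)+e-1$.
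Then there is an affine map $\Delta_n\longrightarrow\R^k$ with no Tverberg partition respecting the union of $H$ and $r-1$ isolated vertices.
\end{lemma}
\begin{proof}
The simplex $\Delta_n$ has $|Y|+r-1$ vertices, which we identify with the elements of $Y$ and $r-1$ new vertices.
Let $a$ send $y\in Y$ to $v_y$, and every new vertex to $0$.
Suppose that $(F_1,\dots,F_r)$ respects $H$ and that $\xi_i\in F_i$ are points with $a(\xi_1)=\dots=a(\xi_r)$.
Write $\xi_i(y)$ for the barycentric coordinates, and put $z_y:=(\xi_1(y),\dots,\xi_r(y))$ for $y\in Y$.
Then $z$ is a state of $H$.
The $i$-th coordinate of $\sum_yv_{y,\ell}z_y$ is the $\ell$-th coordinate of $a(\xi_i)$, which does not depend on $i$.
So $z$ is a solution, and hence $z=0$.
Thus each of the $r$ disjoint faces $F_i$ contains one of the $r-1$ new vertices, which is impossible.
\end{proof}

The {\em sum} of two systems has the disjoint union of their graphs as its graph, and it has the equations of both, each involving only the vertices of its own summand.
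A sum of rigid systems is rigid, and both the excess and the number of equations are additive.
The {\em cloud} is the system with $r-1$ isolated vertices and the single equation that $\sum_yz_y$ is constant.
It has excess zero.
It is rigid, because this sum is non-negative and has a zero coordinate.

\subsection{The function evaluated by $K_{s,t}$}

For $x\in\R^r$ let $\mu(x)$ be its $(s+1)$-st largest coordinate, counted with multiplicity, and define
\[
\rho\colon\R^r\longrightarrow\R^r,\qquad\rho(x):=(x-\mu(x)\one)^+.
\]
The map $\rho$ is continuous and $\sym_r$-equivariant, it vanishes at $0$, and its value does not change when a constant vector is added to $x$.
The vector $\rho(x)$ is non-negative and has at most $s$ non-zero coordinates.

\begin{lemma}
\label{lem : sparse}
If $x\in\R^r$ has at most $s$ positive and at most $t$ negative coordinates, then $\rho(x)=x^+$.
\end{lemma}
\begin{proof}
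If $\mu(x)>0$, then $x$ has at least $s+1$ positive coordinates.
If $\mu(x)<0$, then it has at least $r-s=t+1$ negative coordinates.
So $\mu(x)=0$.
\end{proof}

For a state $z$ and a set $P$ of vertices we write $z_P:=\sum_{y\in P}z_y$.

\begin{lemma}
\label{lem : gate}
Let $P$ and $Q$ be the sides of $K_{s,t}$, with $|P|=s$ and $|Q|=t$, let $z$ be a state of $K_{s,t}$, and let $x\in\R^r$.
If $z_P-z_Q-x$ is constant, then $z_P=\rho(x)$.
If in addition $x=0$, then $z=0$.
\end{lemma}
\begin{proof}
The vectors $z_P$ and $z_Q$ are non-negative, and their supports have at most $s$ and $t$ elements, respectively.
These supports are disjoint, because every vertex of $P$ is adjacent to every vertex of $Q$.
By Lemma~\ref{lem : sparse},
\[
\rho(x)=\rho(z_P-z_Q)=(z_P-z_Q)^+=z_P.
\]
If $x=0$, then $z_P=0$, and so $z_Q$ is constant.
Since $t<r$, it has a zero coordinate, and therefore $z_Q=0$.
All vectors $z_y$ are non-negative, so all of them vanish.
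\end{proof}

Thus one evaluation of $\rho$ uses one equation and $r-1$ vertices, and it leaves the excess unchanged.

\section{Approximation of equivariant maps}
\label{sec : approximation}

Let $H$ be a graph on the vertex set $Y$ of $\Delta_n$.
Through $z_y=(\xi_1(y),\dots,\xi_r(y))$ we identify the space $X_H$ with the set of states
\[
X:=\{z : z\text{ is a state of }H\text{ and }z_Y=\one\}.
\]
This space is compact, and $\sym_r$ acts on it by permuting the coordinates of all $z_y$ simultaneously.
The points $\xi_1,\dots,\xi_r$ are probability vectors in $\R^Y$ with pairwise disjoint supports.
We call them the {\em parts} of $z$.
Two states in $X$ lie in the same orbit exactly when they have the same set of parts.

\medskip
Let $\CC$ be the smallest set of maps $(\R^r)^Y\longrightarrow\R^r$ which contains the projections $z\mapsto z_y$, is closed under linear combinations with real coefficients, and contains $\rho\circ h$ whenever it contains $h$.
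We call its elements {\em circuits}.
Every circuit is continuous and equivariant, and it vanishes at $0$.

\begin{theorem}
\label{th : approximation}
Every continuous $\sym_r$-equivariant map $F\colon X\longrightarrow\R^r$ is a uniform limit of restrictions of circuits.
\end{theorem}

We use the lattice form of the Stone--Weierstrass theorem~\cite[Thm.\,1]{Stone}.
Let $\A$ be a set of continuous real functions on a compact space which is closed under pointwise maxima and minima.
If a continuous function $f$ agrees at any two given points with some member of $\A$, then $f$ is a uniform limit of members of $\A$.

\begin{proof}
For $y\in Y$ and $z\in X$ let $\lambda_y(z)$ be the sum of the coordinates of $z_y$, and let
\[
U_y:=\{z\in X:\lambda_y(z)>0\}.
\]
Put $u_y(z):=z_y/\lambda_y(z)\in\{e_1,\dots,e_r\}$ for $z\in U_y$, and $u_y(z):=0$ otherwise.

\medskip
{\em Step 1: Reduction to real functions.}
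The function $f_y(z):=\langle z_y,F(z)\rangle$ is continuous and $\sym_r$-invariant, and it vanishes outside $U_y$.
The $i$-th coordinate of $\sum_yf_y(z)u_y(z)$ is the $i$-th coordinate of $F(z)$ multiplied by the $i$-th coordinate of $z_Y=\one$.
Hence
\begin{equation}
\label{eq : decomposition}
F=\sum_{y\in Y}f_y\,u_y.
\end{equation}
Let $\A_y$ be the set of all functions $\varphi\colon X\longrightarrow\R$ which vanish outside $U_y$ and for which $\varphi\,u_y$ is the restriction of a circuit.
Since $\|u_y\|\leq1$, by~\eqref{eq : decomposition} it suffices to show that $f_y$ is a uniform limit of members of $\A_y$.
From now on $y$ is fixed.

\medskip
{\em Step 2: $\A_y$ is a vector lattice.}
The set $\A_y$ is a vector space.
It contains $\lambda_y$, because $\lambda_yu_y=z_y$.
Every $\varphi\in\A_y$ is the sum of the coordinates of $\varphi\,u_y$, so it is continuous and invariant.
The vector $\varphi(z)u_y(z)$ has at most one non-zero coordinate, and $s,t\geq1$.
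Therefore Lemma~\ref{lem : sparse} gives $\rho(\varphi\,u_y)=\varphi^+u_y$, and so $\varphi^+\in\A_y$.
It follows that $\A_y$ is closed under maxima and minima.

\medskip
{\em Step 3: A family of functions in $\A_y$.}
For $c\in\R^Y$ consider the circuit
\[
g_c(z):=\rho\Big(\sum_{w\in Y}c_wz_w\Big).
\]
Let $M>0$.
For $z\in X$ the vector $g_c(z)-Mz_y$ has at most $s$ positive coordinates and at most one negative coordinate.
By Lemma~\ref{lem : sparse},
\[
g_c(z)-\rho\big(g_c(z)-Mz_y\big)=\min\{g_c(z),Mz_y\}=\min\big\{\langle g_c(z),u_y(z)\rangle,\,M\lambda_y(z)\big\}\,u_y(z).
\]
Hence the function $\varphi_{c,M}:=\min\{\langle g_c,u_y\rangle,M\lambda_y\}$ lies in $\A_y$.
For fixed $z\in U_y$ and $c$, and for all sufficiently large $M$, its value at $z$ is
\[
\psi_z(c):=\langle g_c(z),u_y(z)\rangle.
\]

\medskip
{\em Step 4: If $z,z'\in U_y$ lie in different orbits, then the linear map $\A_y\longrightarrow\R^2$, $\varphi\longmapsto(\varphi(z),\varphi(z'))$, is surjective.}
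Suppose that it is not.
Then its image is the line spanned by $(\lambda_y(z),\lambda_y(z'))$.
With $\kappa:=\lambda_y(z)/\lambda_y(z')>0$, Step~3 gives
\begin{equation}
\label{eq : proportional}
\psi_z(c)=\kappa\,\psi_{z'}(c)\qquad\text{for all }c\in\R^Y.
\end{equation}
All functions in $\A_y$ are invariant, so we may assume that $u_y(z)=u_y(z')=e_1$.
Let $\xi_1,\dots,\xi_r$ and $\xi'_1,\dots,\xi'_r$ be the parts of $z$ and $z'$.
The vector $\sum_wc_wz_w$ has the coordinates $\langle c,\xi_i\rangle$, and similarly for $z'$.
By the definition of $\rho$, for every $c$ there is an index $j$ with $\psi_{z'}(c)=\langle c,\xi'_1-\xi'_j\rangle$, where $j=1$ accounts for the value zero.

\smallskip
Fix $2\leq i\leq r$.
The parts of $z$ are linearly independent.
So there is a non-empty open set of vectors $c$ for which the numbers $\langle c,\xi_1\rangle,\dots,\langle c,\xi_r\rangle$ are distinct, the first of them is the largest, and the $i$-th is the $(s+1)$-st largest.
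On this set $\psi_z(c)=\langle c,\xi_1-\xi_i\rangle$.
A non-empty open set is not covered by finitely many hyperplanes, so by~\eqref{eq : proportional} there is an index $j$ with
\[
\xi_1-\xi_i=\kappa\,(\xi'_1-\xi'_j).
\]
The left side is not zero, and thus $j\neq1$.
Since different parts of a state have disjoint supports, comparing positive and negative parts yields $\xi_1=\kappa\xi'_1$ and $\xi_i=\kappa\xi'_j$.
All parts are probability vectors, so $\kappa=1$.

\smallskip
As $i$ was arbitrary, each of the $r$ distinct parts of $z$ is a part of $z'$.
Hence $z$ and $z'$ lie in the same orbit, a contradiction.

\medskip
{\em Step 5: Conclusion.}
Let $z,z'\in X$.
If both lie in $U_y$ and their orbits differ, then by Step~4 some member of $\A_y$ agrees with $f_y$ at $z$ and $z'$.
In every other case a multiple of $\lambda_y$ does, because $f_y$ is invariant and vanishes outside $U_y$.
By Step~2 and the Stone--Weierstrass theorem, $f_y$ is a uniform limit of members of $\A_y$.
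\end{proof}

We now replace every evaluation of $\rho$ by a copy of $K_{s,t}$.

\begin{proposition}
\label{prop : rigid}
Assume that there is a continuous equivariant map $F\colon X\longrightarrow W_r^{\oplus d}-\{0\}$.
Then for some $m_0\geq0$ the disjoint union of $H$ and $m_0$ copies of $K_{s,t}$ is the graph of a rigid system with $d+1+m_0$ equations.
The excess of this system is $n+1-(d+1)(r-1)$.
\end{proposition}
\begin{proof}
Let $\pi\colon\R^r\longrightarrow W_r$ be the orthogonal projection, whose kernel consists of the constant vectors.
The norm of $F$ is bounded away from zero on the compact space $X$.
Applying Theorem~\ref{th : approximation} to the $d$ components of $F$, we find circuits $G_1,\dots,G_d$ such that $(\pi G_1,\dots,\pi G_d)$ has no zero on $X$.
In other words,
\begin{equation}
\label{eq : nonconstant}
\text{for every }z\in X\text{ at least one of }G_1(z),\dots,G_d(z)\text{ is not constant.}
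\end{equation}

\smallskip
The circuits $G_1,\dots,G_d$ are built with finitely many applications of $\rho$.
So there are circuits $g_j=\rho\circ h_j$, $1\leq j\leq m_0$, and real coefficients such that
\[
h_j(z)=\sum_{y\in Y}\alpha_{j,y}\,z_y+\sum_{i<j}\beta_{j,i}\,g_i(z),
\qquad
G_\ell(z)=\sum_{y\in Y}\gamma_{\ell,y}\,z_y+\sum_{j=1}^{m_0}\delta_{\ell,j}\,g_j(z).
\]
For every $j$ we add to $H$ a copy of $K_{s,t}$ with sides $P_j$ of size $s$ and $Q_j$ of size $t$.
The equations of the system require the following $1+m_0+d$ vectors to be constant:
\begin{align}
& z_Y, \label{eq : mass}\\
& z_{P_j}-z_{Q_j}-\sum_{y\in Y}\alpha_{j,y}\,z_y-\sum_{i<j}\beta_{j,i}\,z_{P_i} && (1\leq j\leq m_0), \label{eq : gates}\\
& \sum_{y\in Y}\gamma_{\ell,y}\,z_y+\sum_{j=1}^{m_0}\delta_{\ell,j}\,z_{P_j} && (1\leq\ell\leq d). \label{eq : outputs}
\end{align}
The system has $n+1+m_0(r-1)$ vertices, so its excess is as stated.

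\smallskip
Let $z$ be a solution, and let $\bar z$ be its restriction to $Y$.
By~\eqref{eq : gates}, Lemma~\ref{lem : gate} and induction on $j$, the vector $z_{P_j}-z_{Q_j}-h_j(\bar z)$ is constant and $z_{P_j}=g_j(\bar z)$ for all $j$.
So~\eqref{eq : outputs} says that $G_1(\bar z),\dots,G_d(\bar z)$ are constant.
By~\eqref{eq : mass} we have $z_Y=\theta\one$ for some $\theta\geq0$.

\smallskip
Suppose that $\theta>0$.
Positive multiples of solutions are solutions, so we may assume that $\theta=1$.
Then $\bar z\in X$, which contradicts~\eqref{eq : nonconstant}.
Hence $\theta=0$, and so $\bar z=0$.
Then $h_j(\bar z)=0$ for all $j$, and by the last statement of Lemma~\ref{lem : gate} the state $z$ vanishes on every $P_j\cup Q_j$.
Thus $z=0$, and the system is rigid.
\end{proof}

\section{Complexes of partial colourings of complete bipartite graphs}
\label{sec : colourings}

Let $H$ be a graph on a finite set $Y$, and let $L=(L_y:y\in Y)$ be finite sets of colours.
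The simplicial complex $\LL_H(L)$ has the vertices $(y,i)$ with $i\in L_y$, and its faces are the partial proper colourings of $H$ from these lists.
A complex is {\em homologically $\tau$-connected} over a field if its reduced homology over that field vanishes in all degrees up to $\tau$.
The join of a $\tau_1$-connected and a $\tau_2$-connected complex is $(\tau_1+\tau_2+2)$-connected, and the same holds for homological connectivity.

\medskip
We need Quillen's fibre theorem, see~\cite[Thm.\,10.5]{Bjorner}.
Let $f\colon\mathcal P\longrightarrow\mathcal Q$ be an order-preserving map of finite posets.
Assume that all fibres $f^{-1}(\mathcal Q_{\geq x})$ are $\tau$-connected, or that all fibres $f^{-1}(\mathcal Q_{\leq x})$ are $\tau$-connected.
Then $\mathcal P$ is $\tau$-connected if and only if $\mathcal Q$ is.
We also use that an order-preserving retraction which is comparable with the identity is a homotopy equivalence onto its image.

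\begin{lemma}
\label{lem : bipartite}
Let $s,t\geq1$ and $b\geq s+t+1$ be integers.
The complex $\LL$ of partial proper colourings of $K_{s,t}$ with colours in $[b]$ is $(s+t-2)$-connected.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be the sides of $K_{s,t}$.
Let $\mathcal S$ be the poset of pairs $(A,B)$ of disjoint non-empty subsets of $[b]$, ordered by inclusion in both entries.
These pairs are the sets of positive and negative coordinates of the non-zero vectors of $W_b$.
So $\mathcal S$ is the face poset of the decomposition of the unit sphere of $W_b$ by the coordinate hyperplanes.
It is a sphere of dimension $b-2$, and hence it is $(s+t-2)$-connected.

\smallskip
For $x=(A,B)\in\mathcal S$ let $\LL_x\subseteq\LL$ consist of the partial colourings which use only colours of $A$ on $P$ and only colours of $B$ on $Q$.
This is a join of $s+t$ non-empty discrete sets, so it is $(s+t-2)$-connected.
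Let $\mathcal F$ be the poset of non-empty faces of $\LL$, and consider
\[
\mathcal T:=\{(\sigma,x)\in\mathcal F\times\mathcal S:\sigma\in\LL_x\}
\]
with the product order and its two projections.

\smallskip
The preimage of $\mathcal S_{\leq x}$ retracts by $(\sigma,x')\mapsto(\sigma,x)$ onto the face poset of $\LL_x$.
By the fibre theorem, $\mathcal T$ is $(s+t-2)$-connected.

\smallskip
The preimage of $\mathcal F_{\geq\sigma}$ retracts by $(\sigma',x)\mapsto(\sigma,x)$ onto the poset
\[
\{(A,B)\in\mathcal S:A\supseteq A_0,\ B\supseteq B_0\},
\]
where $A_0$ and $B_0$ are the sets of colours which $\sigma$ uses on $P$ and on $Q$.
If both sets are non-empty, this poset has a least element.
If $B_0=\emptyset$, then $1\leq|A_0|\leq s<b$, and the poset retracts by $(A,B)\mapsto(A_0,B)$ onto a poset with the greatest element $(A_0,[b]-A_0)$.
The case $A_0=\emptyset$ is symmetric.
So all these fibres are contractible, and $\mathcal F$ is $(s+t-2)$-connected.
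\end{proof}

The passage to unequal lists follows the argument given for complete graphs in~\cite[Sec.\,3]{BBgraphs}.

\begin{proposition}
\label{prop : lists}
Let a finite set of colours be partitioned into blocks of size $b$.
Let $H$ be a graph with $v$ vertices each of whose components is a single vertex or a complete bipartite graph with fewer than $b$ vertices.
If every list $L_y$ is a non-empty union of blocks, then $\LL_H(L)$ is homologically $(v-2)$-connected over every field.
\end{proposition}
\begin{proof}
The assumption on $H$ is inherited by induced subgraphs.
We use induction on $\sum_y|L_y|$, the case $v=0$ being vacuous.

\smallskip
Assume first that every list is a single block.
An edge between vertices with different lists imposes no condition, so we may delete all such edges.
Then $\LL_H(L)$ is the join of the complexes of the remaining components.
A component with $v'$ vertices contributes a $(v'-2)$-connected factor.
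This is clear for $v'=1$, and it is Lemma~\ref{lem : bipartite} for $v'\geq2$.
So the join is $(v-2)$-connected.

\smallskip
Otherwise some list $L_y$ is the disjoint union of two non-empty unions of blocks.
Replacing $L_y$ by either of them gives two subcomplexes which cover $\LL_H(L)$ and which intersect in the complex of $H-y$.
By induction the two subcomplexes are homologically $(v-2)$-connected, and their intersection is homologically $(v-3)$-connected.
The Mayer--Vietoris sequence gives the claim.
\end{proof}

\section{Proofs of the main results}
\label{sec : proofs}

We use repeatedly that a Tverberg partition which respects a graph also respects all of its subgraphs.
So a counterexample remains a counterexample when edges are added.

\subsection{Proof of Theorem~\ref{th : linearisation}}

Take the rigid system of Proposition~\ref{prop : rigid}, let $m\geq m_0+1$, and add $m-m_0-1$ clouds.
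The result is a rigid system with $d+m$ equations and $n+1+(m-1)(r-1)$ vertices.
Lemma~\ref{lem : points} gives an affine map $\Delta_{n+m(r-1)}\longrightarrow\R^{d+m}$.
It has no Tverberg partition respecting the disjoint union of $H$, of $m_0$ copies of $K_{s,t}$, and of $(m-m_0)(r-1)$ isolated vertices.
Placing $m-m_0$ further copies of $K_{s,t}$ on these isolated vertices completes the proof.
\qed

\subsection{Proof of Theorem~\ref{th : positive}}

We use the $G$-box criterion~\cite[Thm.\,3.10]{BBnumber}, see also~\cite[Sec.\,2]{BBgraphs}.
For complexes of partial colourings it reads as follows.
Let $p$ be a prime and let $G\leq\sym_r$ be an elementary abelian $p$-group.
Assume that, over $\FF_p$,
\begin{compactitem}[\quad --]
\item $\LL_H(L)$ is homologically $(N-1)$-connected when all lists are equal to $[r]$, and
\item $\LL_H(L)$ is homologically $(N-2)$-connected whenever all lists are non-empty unions of $G$-orbits.
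\end{compactitem}
Then every affine map $\Delta_n\longrightarrow\R^d$ has a Tverberg partition which respects $H$.
If $G$ is transitive on $[r]$, then so does every continuous map.

\smallskip
Write $b(r)=p^\alpha$, identify $[r]$ with $\FF_p^{\,\alpha}\times[r/b(r)]$, and let $G=\FF_p^{\,\alpha}$ act by translation of the first factor.
All orbits have $b(r)$ elements, and $G$ is transitive if $r$ is a prime power.
By Proposition~\ref{prop : lists}, all complexes in the criterion are homologically $(n-1)$-connected, and $n\geq N$.
So the criterion applies.
The maximum degree of $H$ is less than $r$, and therefore the partition can be extended to all vertices.
\qed

\subsection{Proof of Theorem~\ref{th : additional}}

(A) \"Ozaydin's theorem~\cite[Thm.\,4.2]{Ozaydin} has the following consequence.
If $r$ is not a prime power and $d'\geq2$, then there is an $\sym_r$-equivariant map from the $r$-fold pairwise deleted product of $\Delta_{(d'+1)(r-1)}$ to the unit sphere of $W_r^{\oplus d'}$.
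We need this for only one value of $d'$, so the test map of any of the counterexamples in~\cite{Frick,BFZ19} would serve as well.

\smallskip
This deleted product is $X_H$ for the graph $H$ without edges.
Proposition~\ref{prop : rigid} therefore gives a rigid system $\Sigma$ of excess one whose graph consists of copies of $K_{s,t}$ and isolated vertices.
Let $d_0$ be its number of equations.

\smallskip
Let $N\leq n<N+\lfloor d/d_0\rfloor$, and put $j:=n-N+1$, so that $jd_0\leq d$.
The sum of $j$ copies of $\Sigma$ and $d-jd_0$ clouds is a rigid system with $d$ equations and excess $j$.
By Lemma~\ref{lem : points} there is an affine map $\Delta_n\longrightarrow\R^d$ with no Tverberg partition respecting a certain disjoint union of copies of $K_{s,t}$ and isolated vertices.
After renumbering the vertices, this graph is a subgraph of $H_n(s,t)$.

\medskip
(B) The assumption says that $n\geq(d+1)(q-1)$, and we have $s+t<q$.
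By Theorem~\ref{th : positive}, applied with $q$ parts, every continuous map has a Tverberg partition into $q$ faces which respects $H_n(s,t)$.
We keep $r$ of these faces.
They can be extended to cover all vertices, since the maximum degree is at most $r-2$.
\qed

\subsection{Proof of Theorem~\ref{th : main}}

If $r$ is a prime power, then $s+t<r=b(r)$, and Theorem~\ref{th : positive} gives (B).
Clearly (B) implies (C).
If $r$ is not a prime power, then Theorem~\ref{th : additional}(A) with $n=N$ shows that the assertion of (C) fails for every $d\geq d_0$.
\qed

\subsection{Proof of Corollary~\ref{cor : coloured}}

For $d\geq d_0$ take the map of Theorem~\ref{th : additional}(A) with $n=N$, and colour the vertices by the components of $H_N(s,t)$.
There are $d+1$ classes of size $r-1$ and one class of size one.
A Tverberg partition into rainbow faces would respect $H_N(s,t)$, so there is none.
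\qed

\subsection{Proof of Corollary~\ref{cor : equivalence}}

Suppose that $H\in\mathcal G$ is not a Tverberg graph for continuous maps $\Delta_{N+e}\longrightarrow\R^d$.
Since its maximum degree is at most $r-1$, some continuous map has no Tverberg partition respecting $H$ at all, and so its test map has no zero.
By Theorem~\ref{th : linearisation}, for large $m$ the disjoint union of $H$ and $m$ copies of $K_{s,t}$ is not a Tverberg graph for affine maps to $\R^{d+m}$.
This graph belongs to $\mathcal G$ and has $(d+m+1)(r-1)+e+1$ vertices, which contradicts the assumption.
\qed

\end{document}
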